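\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{expl}[thm]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Beauville--Voisin conjecture for generalized Kummer varieties]{A short proof of the Beauville--Voisin conjecture for generalized Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
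Lie Fu proved that on a generalized Kummer variety, a numerically trivial polynomial in divisors and Chern classes vanishes in the rational Chow ring. We give a short proof from classical results. The induction over nested Hilbert schemes is replaced by one observation: the relevant sheaves on powers of the abelian surface are, on an explicit open set, isomorphic to their pull-backs under multiplication by $2$. The two other ingredients of Fu's proof, due to de Cataldo--Migliorini and to Moonen and O'Sullivan, are proved directly in the form that is needed.
\end{abstract}
\maketitle

\section{Introduction}

The group of zero-cycles of a projective K3 surface is infinite-dimensional. Beauville and Voisin \cite{BV} found that its most natural elements nevertheless lie on a single line.

\begin{thm}[Beauville--Voisin]\label{thm:K3}
On a projective K3 surface $S$, the class $c_2(T_S)$ and all products of two divisors are multiples of one class of degree $1$ in $\CH_0(S)$.
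\end{thm}

A similar property is expected of all \emph{hyperk\"ahler} varieties, that is, of simply connected smooth projective varieties whose holomorphic $2$-forms are the multiples of one symplectic form. We are concerned with the following series.

\begin{expl}[Beauville \cite{B83}]
Let $A$ be an abelian surface and $A^{[n+1]}$ the Hilbert scheme of its subschemes of length $n+1$. Adding up the points of a subscheme, with multiplicities, defines a smooth morphism $s\colon A^{[n+1]}\to A$. The \emph{generalized Kummer variety} $K_n=s^{-1}(0)$ is hyperk\"ahler, of dimension $2n$.
\end{expl}

The conjecture below was proposed by Beauville \cite{B07} for divisors and extended by Voisin \cite{V08} to Chern classes. As in \cite{Fu}, we state it for numerical rather than homological equivalence, which makes it stronger.

\begin{conj}[Beauville--Voisin]
In the rational Chow ring of a hyperk\"ahler variety, the subalgebra generated by divisors and by the Chern classes of the tangent bundle contains no nonzero numerically trivial element.
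\end{conj}

Voisin \cite{V08} treated the varieties of lines of cubic fourfolds and the Hilbert schemes of few points on a K3 surface. The purpose of this note is to give a simpler proof of the following result.

\begin{thm}[Fu \cite{Fu}]\label{thm:main}
Let $A$ be an abelian surface and $n\geq 1$. Let $z\in\CH(K_n)_\Q$ be a polynomial with rational coefficients in divisor classes and in the Chern classes of $T_{K_n}$. Then $z$ is numerically trivial if and only if $z=0$.
\end{thm}

Fu's proof, modelled on \cite{V08}, has three ingredients. The decomposition theorem of de Cataldo and Migliorini \cite{dCM} transfers the question to the powers of $A$. An induction over nested Hilbert schemes, based on the formulae of Ellingsrud, G\"ottsche and Lehn \cite{EGL}, shows that polynomials in Chern classes are transferred to combinations of diagonals. A theorem of Moonen \cite{Mo} and O'Sullivan \cite{OS} on symmetric divisors then concludes. Theorem \ref{thm:main} also follows from the stronger Section Property of Fu and Vial \cite[Theorem 1]{FV}, which rests on O'Sullivan's theory of symmetrically distinguished cycles and on the study of the motive of $K_n$ in \cite{FTV}.

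We keep the plan of Voisin and Fu, but quote none of the three ingredients. The main change is in Section \ref{sect:prop}. Multiplication by $2$ is a local isomorphism of $A$, so the sheaves on $A^l$ that come from the Hilbert scheme are, on an explicit open set, isomorphic to their own pull-backs. A d\'evissage shows that the Chern character of \emph{any} sheaf with this property is a combination of diagonals. There is no induction on $n$, and no formula for the tangent bundle is needed. Since the argument is insensitive to the choice of correspondences, the decomposition theorem can be replaced by an easy injectivity statement (Section \ref{sect:DeCM}). Section \ref{sect:MO} gives a direct proof of the theorem of Moonen and O'Sullivan. Finally, in Section \ref{sect:proof} we push $z$ forward to $A^{[n+1]}$, which avoids the base change of correspondences and the disconnected abelian varieties of \cite{Fu}.

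Beyond standard facts on intersection theory, coherent sheaves, abelian varieties and Lie algebras, we use three results from the 1980s. They are stated as Theorem \ref{thm:ES}, Theorem \ref{thm:Beauville} and Proposition \ref{prop:Pic}.

\medskip
\noindent\textbf{Convention:} Varieties are complex, and Chow groups have rational coefficients. A line bundle is identified with its first Chern class. On an abelian variety, $[m]$ is multiplication by $m$ and $o$ is the class of the origin. The projections of a product are written $p_i$. A \emph{diagonal} of $A^l$ is an abelian subvariety defined by a set, possibly empty, of equations $x_i=x_j$. Throughout, $N=n+1$ and $X=A^{[N]}$, a smooth projective variety. We write $\cO^{[N]}$ for the vector bundle on $X$ with fibre $H^0(\cO_Z)$ at $Z$.

\section{A weak form of de Cataldo--Migliorini's result}\label{sect:DeCM}

We only need to know that cycles on $X$ are detected on the powers of $A$. This follows from a localization argument, as in the surjectivity part of \cite{dCM}, and involves no intersection numbers.

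\begin{thm}[Ellingsrud--Str\o mme \cite{ES}]\label{thm:ES}
The projective variety of length $m$ subschemes of $\C^2$ supported at the origin has a cellular decomposition whose cells are stable under the diagonal torus.
\end{thm}

The stability holds because the cells are the Bia\l ynicki-Birula cells of a one-parameter subgroup of this torus.

Let $H_m\subset A^{[m]}$ be the variety of subschemes supported at $0$. The exponential map identifies it with the variety of Theorem \ref{thm:ES}, and identifies the automorphism induced by $[2]$ with the action of a homothety. Hence, for a partition $\mu=(\mu_1,\dots,\mu_l)$ of $N$, the product $H_\mu=\prod_i H_{\mu_i}$ is decomposed into cells $c$ satisfying
\begin{equation}\label{eq:cell}
[2](c)=c.
\end{equation}
Let $A^l_\circ\subset A^l$ be the set of tuples of distinct points, and define
\[
\rho_\mu\colon A^l_\circ\times H_\mu\to X,\qquad \bigl((x_i),(Z_i)\bigr)\mapsto \bigsqcup_i\,(Z_i+x_i).
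\]

\begin{defi}
The \emph{cell correspondence} attached to $\mu$ and $c$ is the closure $E\subset X\times A^l$, with its reduced structure, of
\[
E^\circ=\{(\rho_\mu(x,h),x)\mid x\in A^l_\circ,\ h\in c\}.
\]
Its projections are denoted by $f\colon E\to X$ and $\pi\colon E\to A^l$, so that $E_*\gamma=\pi_*(f^*\gamma\cap[E])$.
\end{defi}

For every $(Z,x)\in E$, the zero-cycle underlying $Z$ is $\sum\mu_i\,[x_i]$.

\begin{prop}\label{prop:detect}
If $\gamma\in\CH(X)$ satisfies $E_*\gamma=0$ for every cell correspondence $E$, then $\gamma=0$.
\end{prop}

\begin{proof}
We claim that $\CH(X\times X)$ is spanned by the compositions ${}^tE\circ\alpha$, with $E\subset X\times A^l$ a cell correspondence and $\alpha\in\CH(X\times A^l)$.

Let $X_l\subset X$ be the closed set of subschemes supported at no more than $l$ points. The maps $\rho_\mu$, for $\mu$ of length $l$, are proper and jointly surjective onto $X_l\setminus X_{l-1}$. By the cellular decomposition, $\CH(X\times A^l_\circ\times H_\mu)$ is spanned by the restrictions of the classes $\alpha\times[\overline c]$ (see \cite[Example 1.10.2]{Ful}). So the push-forwards of these classes span $\CH(X\times(X_l\setminus X_{l-1}))$. Such a push-forward is the restriction of
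\[
(\id\times f)_*\bigl((\id\times\pi)^*\alpha\cap[X\times E]\bigr)\in\CH(X\times X_l),
\]
whose image in $\CH(X\times X)$ is ${}^tE\circ\alpha$. The claim follows from the localization sequences of $\emptyset=X_0\subset\dots\subset X_N=X$.

In particular the diagonal can be written $\Delta_X=\sum_E{}^tE\circ\alpha_E$. Transposing gives $\Delta_X=\sum_E{}^t\alpha_E\circ E$, so $\gamma=\sum_E({}^t\alpha_E)_*E_*\gamma=0$.
\end{proof}

\section{The theorem of Moonen and O'Sullivan}\label{sect:MO}

Let $B$ be an abelian variety of dimension $g\geq2$. The space $V\subset\CH^1(B)$ of symmetric classes maps isomorphically to $\NS(B)_\Q$. It generates a finite-dimensional graded subalgebra $R=R(B)$ of $\CH(B)$. These subalgebras are preserved by pull-back along homomorphisms.

\begin{thm}[Beauville {\cite{B86}, \cite[p.~249]{BF}}]\label{thm:Beauville}
\leavevmode
\begin{itemize}
\item[$(i)$] The operator $[2]^*$ on $\CH^p(B)$ is diagonalizable, with eigenvalues among $2^p,\dots,2^{p+g}$.
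\item[$(ii)$] If $\theta\in V$ is ample, then $\theta^g=\deg(\theta^g)\,o$.
\end{itemize}
\end{thm}

The classes in $(ii)$ span $R^g$, because the ample cone is open. Thus $R^g=\Q\,o$.

\begin{thm}[Moonen \cite{Mo}, O'Sullivan \cite{OS}]\label{thm:MO}
A numerically trivial element of $R(B)$ is zero.
\end{thm}

Like Moonen's, our proof uses a Lie algebra of Lefschetz operators, an idea due to Looijenga and Lunts \cite{LL}; see \cite{Ob} for a similar use on Hilbert schemes. We do not need to identify this Lie algebra or to compute any bracket. It suffices to know that the lowering operator has order at most two. This is an observation of Polishchuk \cite[Corollary 1.3]{Po}, which we reprove on $R$.

Recall that an endomorphism of the vector space $R$ has \emph{order $\leq k$} if its commutator with every multiplication operator has order $\leq k-1$, and that only $0$ has negative order. The commutator of operators of orders $\le k$ and $\le k'$ has order $\leq k+k'-1$. Since $R$ is generated in degree $1$, an operator of order $\leq k$ that vanishes on $R^{\leq k}$ is zero, by induction on $k$.

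Fix a very ample symmetric class $\theta$, put $C=\theta^{g-1}$, and let $\Lambda$ be the Pontryagin product with $C$:
\[
\Lambda(x)=p_{2*}\bigl(p_1^*C\cdot(p_2-p_1)^*x\bigr).
\]

\begin{lemma}\label{lemma:Lambda}
The operator $\Lambda$ preserves $R$, on which it has degree $-1$ and order $\leq2$. It is self-adjoint for the pairing $\deg(xy)$, and $\Lambda^g(o)$ is a nonzero multiple of $1$.
\end{lemma}

\begin{proof}
For $D\in V$, write $(p_2-p_1)^*D=p_1^*D+p_2^*D+P_D$. The class $P_D$ vanishes on $\{0\}\times B$, and $([a]\times[b])^*P_D=ab\,P_D$ by the theorem of the cube. Since $Ce^D=C+\deg(CD)\,o$, we get
\[
\Lambda(e^D)=e^D\Bigl(\deg(CD)+\sum_k\frac{y_k}{k!}\Bigr),\qquad y_k=p_{2*}(p_1^*C\cdot P_D^k).
\]
The identity $p_{2*}([2]\times\id)^*=2^{2g}p_{2*}$ gives $2^{2g-2+k}y_k=2^{2g}y_k$, so $y_k=0$ for $k\neq2$. The class $y_2$ is a symmetric divisor class, and it depends quadratically on $D$. If $v_1,\dots,v_r$ is a basis of $V$ and $D=\sum t_jv_j$, we therefore have
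\[
\Lambda(e^D)=\Bigl(\lambda(t)+\sum_j Q_j(t)\,v_j\Bigr)e^D,
\]
with $\lambda$ a linear form and the $Q_j$ quadratic forms. The powers of linear forms span the polynomial ring on $v_1,\dots,v_r$. Hence $\Lambda$ is induced on its quotient $R$ by the differential operator $\lambda(\partial)+\sum_j v_jQ_j(\partial)$. This proves the first assertion.

The involution $(a,b)\mapsto(-a,b-a)$ of $B\times B$ fixes $p_1^*C$ and exchanges $p_2$ with $p_2-p_1$, so $\Lambda$ is self-adjoint. Finally, $C$ is the class of an irreducible curve $\Gamma$ that meets every nonzero effective divisor. Such a curve lies in no translate of a proper abelian subvariety, so the sum map $\Gamma^g\to B$ is surjective. The push-forward of $[\Gamma^g]$ under this map is $\Lambda^g(o)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MO}]
Let $I$ be the kernel of the pairing $\deg(xy)$ on $R$. We must show that $I=0$. It is a graded ideal, stable under $\Lambda$. Moreover $I\cap R^{\leq1}=0$, by $\deg(\theta^g)>0$ and the Hodge index theorem. From now on we extend scalars to $\C$.

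For $i\leq1$, let $\fg_i$ be the space of operators on $R$ that have degree $i$, have order $\leq1-i$, and preserve $I$. Then $\fg=\bigoplus_i\fg_i$ is a Lie algebra. It contains the identity, $\Lambda$, and the multiplications by elements of $V$. In particular, every $\fg$-submodule of $R$ is an ideal.

\emph{The $\fg$-module $R/I$ is faithful.} Its annihilator is graded. If $u\in\fg_i$ has image in $I$, then $u(R^{\leq1-i})\subset I\cap R^{\leq1}=0$, and so $u=0$.

\emph{It is irreducible.} A submodule of $R$ strictly containing $I$ has an element whose lowest nonzero homogeneous component is not in $I$. Multiplying by a suitable class of complementary degree, we see that the submodule contains $o$. By Lemma \ref{lemma:Lambda} it contains $1$, so it is $R$.

A complex Lie algebra with a faithful irreducible finite-dimensional module is the sum of its centre and a semisimple algebra \cite[\S19.1]{Hum}. Here the centre is $\C\id$, by Schur's lemma and faithfulness. Weyl's theorem now gives $R=I\oplus J$ for some submodule $J$. The ring $R$ is local, so it is not the sum of two proper ideals. Hence $J=R$ and $I=0$.
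\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

For a line bundle $L$ on $A$, let $\widetilde L$ be the line bundle on $X$ obtained by descending $L^{\boxtimes N}$ to the symmetric product and pulling back by the Hilbert--Chow morphism. The exceptional divisor of this morphism has class $-2c_1(\cO^{[N]})$.

\begin{prop}[Beauville {\cite[Proposition 8]{B83}}]\label{prop:Pic}
For $n\geq2$, the space $\CH^1(K_n)=\NS(K_n)_\Q$ is spanned by the restrictions of $c_1(\cO^{[N]})$ and of the classes $\widetilde L$, with $L$ symmetric.
\end{prop}

The heart of the proof is the next statement, which we prove in Section \ref{sect:prop}. For the correspondences of \cite{dCM}, it is what Fu \cite[Section 5]{Fu} obtains by induction.

\begin{prop}\label{prop:key}
Let $\gamma\in\CH(X)$ be a polynomial in the Chern classes of $T_X$ and $\cO^{[N]}$. For every cell correspondence $E\subset X\times A^l$, the class $E_*\gamma$ is a linear combination of classes of diagonals.
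\end{prop}

Let $z$ be as in Theorem \ref{thm:main}, and numerically trivial. We show that $z=0$; the converse is obvious.

\subsection*{The case $n\geq2$}
Let $\iota\colon K_n\hookrightarrow X$ be the inclusion. Its normal bundle is trivial. By Proposition \ref{prop:Pic}, we can therefore write $z=\iota^*\gamma$, where $\gamma$ is a polynomial in the Chern classes of $T_X$ and $\cO^{[N]}$ and in classes $\widetilde L$ with $L$ symmetric. Then
\[
\iota_*z=\gamma\cdot s^*o .
\]

Let $E$ be a cell correspondence, attached to a partition $\mu$. On $E$ we have
\[
f^*\widetilde L=\pi^*\Bigl(\sum_i\mu_i\,p_i^*L\Bigr)\qquad\text{and}\qquad s\circ f=\Bigl(\sum_i\mu_i\,p_i\Bigr)\circ\pi .
\]
Since $o\in R(A)$, the algebra $R(A^l)$ contains the pull-back of $o$ by any homomorphism $A^l\to A$. It thus contains the class of every diagonal, which is a product of classes $(p_i-p_j)^*o$. By the projection formula and Proposition \ref{prop:key}, $E_*(\iota_*z)$ belongs to $R(A^l)$. This class is numerically trivial, so it vanishes by Theorem \ref{thm:MO}. Proposition \ref{prop:detect} gives $\iota_*z=0$.

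It remains to recover $z$ from $\iota_*z$. For an $N$-torsion point $t\in A[N]$, translation by $t$ induces an automorphism $\tau_t$ of $K_n$, which fixes the Chern classes. It also fixes the divisor classes: they embed in $H^2(K_n,\Q)$ and come from $H^2(X,\Q)$, on which the connected group $A$ acts trivially. Hence $\tau_t^*z=z$. The map $q\colon A\times K_n\to X$, $(a,Z)\mapsto Z+a$, is the base change of $[N]$ by $s$. So it is \'etale, with $q^{-1}(K_n)=A[N]\times K_n$, and
\[
0=p_{2*}\,q^*\iota_*z=\sum_{t\in A[N]}\tau_t^*z=N^4z .
\]

\subsection*{The case $n=1$}
Proposition \ref{prop:Pic} does not hold for the Kummer surface. This case is contained in Theorem \ref{thm:K3}, but it is quickly checked directly. As $K_1$ is simply connected, we may assume that $z$ is a zero-cycle. Let $b\colon\widetilde A\to A$ be the blow-up of $A[2]$ and $r\colon\widetilde A\to K_1$ the double cover. The map $b_*r^*$ is injective on $\CH_0(K_1)$.

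Away from the exceptional curves, $r^*T_{K_1}$ is trivial, and the pull-back of any divisor class of $K_1$ agrees with a symmetric class on $A$. By the localization sequence, $b_*r^*z$ is a linear combination of an element of $R^2(A)=\Q\,o$ and of classes of $2$-torsion points. These points have class $o$, because $[2]_*=16\,([2]^*)^{-1}$ is injective by Theorem \ref{thm:Beauville}$(i)$. So $b_*r^*z$ is a multiple of $o$ of degree zero, and $z=0$. \qed

\section{The proof of Proposition \ref{prop:key}}\label{sect:prop}

The principle that universal formulae on Hilbert schemes should follow from their local nature underlies Rennemo's work on tautological integrals \cite{Re} and Voisin's conjecture on universally defined cycles \cite{V24}. We use neither, because on an abelian surface the single local isomorphism $[2]$ is enough.

Let $U\subset A^l$ be the Zariski open set on which no difference $x_i-x_j$ is a nonzero $2$-torsion point:
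\[
U=\{x\in A^l\mid 2x_i=2x_j\Rightarrow x_i=x_j\text{ for all } i,j\}.
\]
Every diagonal $\Delta$ satisfies
\begin{equation}\label{eq:U}
[2]^{-1}(\Delta)\cap U=\Delta\cap U,\qquad \operatorname{codim}_\Delta(\Delta\setminus U)\geq2 .
\end{equation}
The first equality holds as schemes, since both sides are smooth. The inequality uses $\dim A=2$.

\begin{defi}
A coherent sheaf $F$ on $A^l$ is \emph{self-similar} if $([2]^*F)|_U\cong F|_U$.
\end{defi}

\begin{lemma}\label{lemma:devissage}
If $F$ is self-similar, then $\ch(F)$ is a linear combination of classes of diagonals.
\end{lemma}

\begin{proof}
We first show that the support $S$ of $F$ is a union of diagonals. Let $x\in S$, and let $\Delta$ be the smallest diagonal containing $x$. If $y\in\Delta$ and $2y=x$, then $y_i=y_j$ exactly when $x_i=x_j$. So $y\in U$, hence $y\in S$, and $\Delta$ is again the smallest diagonal containing $y$. Iterating, we find that $S$ contains a coset of the torsion subgroup $\Delta[2^k]$ in $\Delta$, for every $k$. The union of these cosets is dense in $\Delta$, so $\Delta\subset S$.

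We now use Noetherian induction on $S$ and, for fixed $S$, induction on the sum of the lengths of $F$ at the generic points of $S$. Assume $F\neq0$, and let $j\colon\Delta\hookrightarrow A^l$ be a diagonal which is an irreducible component of $S$. Let $G=(j^*F)^{\vee\vee}$ be the double dual on $\Delta$, and consider the canonical map
\[
u\colon F\to j_*G .
\]
The construction of $u$ from the pair $(F,\Delta)$ commutes with \'etale pull-back. By the equality in \eqref{eq:U}, it follows that $\ker u$ and $\coker u$ are self-similar, and that $[2]^*G\cong G$ on $\Delta\cap U$.

By the inequality in \eqref{eq:U}, this isomorphism of reflexive sheaves extends to $\Delta$ (see \cite[Proposition 1.6]{Ha}). So $\ch(G)$ is fixed by $[2]^*$, and Theorem \ref{thm:Beauville}$(i)$ forces $\ch(G)=\rk G$. As $\Delta$ has trivial normal bundle, Grothendieck--Riemann--Roch gives $\ch(j_*G)=\rk(G)\,[\Delta]$. Therefore
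\[
\ch(F)=\rk(G)\,[\Delta]+\ch(\ker u)-\ch(\coker u).
\]
At the generic point $\eta$ of $\Delta$, the map $u$ is the nonzero surjection $F_\eta\to F_\eta/\mathfrak m_\eta F_\eta$. Hence $\coker u$ is supported on a proper closed subset of $\Delta$, and the subsheaf $\ker u$ of $F$ has smaller length at $\eta$. The induction hypothesis applies to both.
\end{proof}

Call a vector bundle on $X$ \emph{natural} if it is a tensor product of exterior powers of $T_X$ and of $\cO^{[N]}$. Fix a cell correspondence $E$, attached to $\mu$ and $c$.

\begin{lemma}\label{lemma:similar}
If $W$ is natural, then the sheaves $R^i\pi_*f^*W$ are self-similar.
\end{lemma}

\begin{proof}
Let $X'\subset X$ be the Zariski open set of subschemes on whose support $[2]$ is injective. It contains $f(\pi^{-1}U)$. Being \'etale, $[2]$ embeds each $Z\in X'$ into $A$. So $\id\times[2]$ embeds the universal family over $X'$ into $X'\times A$. This defines a morphism
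\[
\varphi\colon X'\to X,\quad Z\mapsto[2](Z),\qquad\text{with}\quad\varphi^*\cO^{[N]}\cong\cO^{[N]}|_{X'} .
\]
The support of any $Z\in X'$ has an analytic neighbourhood $\Omega\subset A$ that $[2]$ maps biholomorphically onto an open set $\Omega'$. Then $\varphi$ maps the open set $\Omega^{[N]}$ of subschemes supported in $\Omega$ biholomorphically onto $\Omega'^{[N]}$. Thus $\varphi$ is \'etale, so $\varphi^*T_X\cong T_{X'}$, and consequently $\varphi^*W\cong W|_{X'}$.

Next, the biholomorphism $\varphi\times[2]\colon\Omega^{[N]}\times\Omega^l\to\Omega'^{[N]}\times\Omega'^l$ sends $(\rho_\mu(x,h),x)$ to $(\rho_\mu(2x,[2]h),2x)$. By \eqref{eq:cell} it identifies the parts of $E^\circ$ in these two open sets. So it identifies their closures there, which are $\pi^{-1}(\Omega^l)$ and $\pi^{-1}(\Omega'^l)$. As the sets $\Omega^l$ cover $U$, we obtain a cartesian square
\[
\begin{CD}
\pi^{-1}(U) @>{\varphi\times[2]}>> E\\
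@V{\pi}VV @VV{\pi}V\\
U @>{[2]}>> A^l .
\end{CD}
\]
By flat base change, we have on $U$
\[
[2]^*R^i\pi_*f^*W\cong R^i\pi_*f^*\varphi^*W\cong R^i\pi_*f^*W .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $\mathcal D\subset\CH(A^l)$ be the span of the classes of diagonals; it is a graded subspace. Let $W$ be natural. Grothendieck--Riemann--Roch for $p_2\colon X\times A^l\to A^l$, together with the two lemmas, gives
\begin{equation}\label{eq:GRR}
p_{2*}\bigl(\ch(\cO_E)\cdot p_1^*(\td(T_X)\ch(W))\bigr)=\sum_i(-1)^i\ch(R^i\pi_*f^*W)\in\mathcal D .
\end{equation}

The Chern characters of natural bundles span a subalgebra of $\CH(X)$. Let $M$ be $T_X$ or $\cO^{[N]}$. The Adams operations $\psi^k$ are polynomials in exterior powers, so this subalgebra contains $\ch(\psi^kM)=\sum_jk^j\ch_j(M)$ for all $k\geq1$. By Vandermonde it contains each $\ch_j(M)$, and hence every polynomial in the Chern classes of $T_X$ and $\cO^{[N]}$.

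We may therefore replace $\ch(W)$ by $\gamma$ on the left of \eqref{eq:GRR}, and we may assume that $\gamma$ is homogeneous:
\[
p_{2*}\bigl(\ch(\cO_E)\cdot p_1^*(\td(T_X)\,\gamma)\bigr)\in\mathcal D .
\]
Up to terms of higher codimension, $\ch(\cO_E)$ is $[E]$ and $\td(T_X)$ is $1$. So $E_*\gamma=p_{2*}([E]\cdot p_1^*\gamma)$ is a homogeneous component of this class, and it lies in $\mathcal D$. This proves Proposition \ref{prop:key}, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
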